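# Density estimation from biased data when the biasing function may vanish: exact risk and the exact price of adaptation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efromovich (2004) found the sharp minimax risk for estimating a Sobolev density from a biased sample, and showed that adaptation to unknown smoothness is free. He assumed a biasing function bounded away from zero and infinity. We find the minimax rate for an arbitrary biasing function, and the sharp constant for a class that contains length bias and every weight with integrable reciprocal. In this class adaptation can be free, can cost a constant factor, or can cost an unbounded factor. For weights vanishing like $x^\alpha$, $\alpha\ge1$, we find the exact adaptive risk. Under length bias it is the maximum of a Pinsker term and a term given by the ground-state energy of a Schrödinger operator.

## 1. Introduction

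Let $f$ be a probability density on a Borel set $\mathcal X$ with $[0,1]\subseteq\mathcal X\subseteq\mathbb R$. We observe independent $Y_1,\dots,Y_n$ with density $wf/\mu(f)$, where $w\ge0$ is known and $\mu(f)=\int wf$. The risk is $R_n(\hat f,f)=\mathbb E_f\|\hat f-f\|^2$. Norms and inner products are taken over $[0,1]$ unless stated otherwise. With $\varphi_0=1$ and $\varphi_j(x)=\sqrt2\cos\pi jx$, put
$$|e|_m^2=\sum_{j\ge1}(\pi j)^{2m}\langle e,\varphi_j\rangle^2 .$$

**Previous results.** Efromovich [7] took $m$ to be an integer and $w$ to be Riemann integrable with $0<c_1<w<c_2$. He showed that the sharp risk over $\{|f|_m^2\le Q\}$ is Pinsker's [16], with noise level $n^{-1}\mu(f)\int_0^1f/w$, and that a data-driven estimator attains it. To my knowledge this is still the best sharp result for the model. It excludes length bias, $w(x)=x$, for which $\int_0^1 f/w=\infty$ whenever $f(0)>0$. Later work on biased samples, such as [4, 5], gives adaptive rates.

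Vanishing information has been studied in regression, at the level of rates. Gaïffas [8] found pointwise rates. Antoniadis, Pensky and Sapatinas [1] gave $L^2$ lower bounds and nearly matching adaptive estimators for designs with polynomial or exponential zeros. Pathak, Ma and Wainwright [15] bounded the risk for Hölder smoothness at most one by an analogue of the quantity $ND_N$ below. Their lower bounds concern the worst design in a family.

**What is new.**

1. Theorem 1 gives the minimax rate for every individual weight and every real $m>1/2$.
2. Theorem 2 extends Efromovich's constant to all $w$ with $1/w\in L^1$, which is exactly the range where his rate holds. It also gives sharp constants beyond that range, including length bias.
3. Theorem 3 shows that sharp adaptation is free if $1/w\in L\log L$, whereas even rate adaptation can fail if only $1/w\in L^1$.
4. Theorem 4 gives the exact adaptive risk for $w(x)\sim x^\alpha$, $\alpha\ge1$, simultaneously over a continuum of Sobolev classes.

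The lower bounds build on blockwise priors [7, 10], the van Trees method [9], and the two-point argument of Lepski [12] and Brown and Low [3]. The upper bounds use reconstruction from local averages (compare [11]), blockwise shrinkage [7], linear aggregation [14, 17] and Lepski's method. The link between sharp constants and optimal recovery is known from pointwise estimation [6, 13].

## 2. Results

Throughout, $w$ is integrable on $[0,1]$, has positive integral over every subinterval of $[0,1]$, and is bounded away from zero on $\mathcal X\setminus[0,1]$. The last set may be empty.

The letters $J,N,L,M$ denote powers of two. Divide $[0,1]$ into $N$ equal cells. Let $w_I$ be the average of $w$ over a cell $I$, and let $w_N$ be the step function with these values. Define
$$D_N=\int_0^1\frac1{w_N},\qquad d_N(f)=\mu(f)\int_0^1\frac f{w_N},\qquad v_N=\max\frac1{w_N},\qquad \eta_N=\frac{v_N}{ND_N}.$$
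Thus $\eta_N$ is the largest share of $D_N$ due to one cell. Both $v_N$ and $D_N$ are nondecreasing. By Jensen's inequality and Fatou's lemma, $D_N\uparrow\int_0^11/w\le\infty$.

For real $m>1/2$ and $Q>0$, and for $B$ with $B^{-1}<\int_0^1w<B$, let
$$\mathcal F=\mathcal F(m,Q,B)=\{\text{densities } f:\ |f|_m^2\le Q,\ B^{-1}\le\mu(f)\le B\}.$$
An *anchor* is a density $f_0$ that is continuous and positive on $[0,1]$ and has $\mu(f_0)<\infty$. For an arbitrary fixed $b>0$, let
$$\mathcal D(f_0)=\{\text{densities } f:\ |f-f_0|_m^2\le Q,\ \|f-f_0\|_\infty\le b,\ |\mu(f)-\mu(f_0)|\le b\}.$$
If $f_0$ is uniform on $[0,1]$ and $b$ is small, then $\mathcal D(f_0)\subset\mathcal F$.

Let $J_n$ be the least $J$ with $J^{2m+1}D_J\ge n$.

**Theorem 1.** *For every $w$, $\ \inf_{\hat f}\sup_{\mathcal F}R_n(\hat f,f)\asymp J_n^{-2m}$. In particular, the rate is $n^{-2m/(2m+1)}$ if and only if $\int_0^11/w<\infty$.*

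We study constants for two families of weights.

- The weight is *slow* if $D_{2N}/D_N\to1$. For slow weights we set $\alpha=1$.
- It is a *power weight* of order $\alpha\ge1$ if $w(x)/x^\alpha$ is bounded away from $0$ and $\infty$ on $(0,1]$ and tends to $1$ as $x\downarrow0$.

Weights with $1/w\in L^1$ are slow. So are power weights of order one, by Lemma 1. Put
$$r=\frac{2m}{2m+\alpha},\qquad c_r=r^{-r}(1-r)^{r-1},\qquad \kappa=\int_0^1(1-x^m)^2dx=\frac{2m^2}{(m+1)(2m+1)},$$
and note that
$$\inf_{h>0}\,(h^{2m}a+h^{-\alpha}a')=c_r\,a^{1-r}(a')^r.\tag{1}$$
For slow weights define
$$\Psi_n(f)=c_rQ^{1-r}\Big(\frac{\kappa\, d_{J_n}(f)}{\pi n}\Big)^r=\inf_{y>0}\Big\{\frac Q{(\pi y)^{2m}}+\frac{\kappa y\,d_{J_n}(f)}n\Big\}.\tag{2}$$

**Theorem 2.** *Let $w$ be slow.*

*(i) Some estimator satisfies $R_n(\hat f,f)\le\Psi_n(f)+o(J_n^{-2m})$ uniformly on $\mathcal F$.*

*(ii) For every anchor, $\inf_{\hat f}\sup_{\mathcal D(f_0)}R_n(\hat f,f)\ge(1-o(1))\Psi_n(f_0)$.*

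On $\mathcal F_+=\{f\in\mathcal F:\min_{[0,1]}f\ge1/B\}$ we have $\Psi_n(f)\asymp J_n^{-2m}$. Letting $b\downarrow0$ therefore gives
$$\inf_{\hat f}\sup_{\mathcal F_+}R_n(\hat f,f)/\Psi_n(f)\to1 .$$
If $1/w\in L^1$, then $d_{J_n}(f)\to\mu(f)\int_0^1f/w$, which is Efromovich's coefficient. For length bias, Lemma 1 gives
$$\Psi_n(f)\sim c_rQ^{1-r}\Big(\frac{\kappa\,\mu(f)f(0)}{\pi(2m+1)}\cdot\frac{\log n}n\Big)^r\qquad\text{when }f(0)>0 .$$

**Theorem 3.** *Let $w$ be slow.*

*(i) If $\eta_N\log N\to0$, one estimator, depending only on $w$, satisfies Theorem 2(i) for all $m,Q,B$.*

*(ii) If $\eta_N\log N$ is unbounded, no estimator attains the minimax rate over $\mathcal F$ for two different values of $m$.*

Case (i) holds if $1/w\in L\log L$, because
$$\frac1{Nw_I}\le\int_I\frac1w\le N^{-1/2}+\frac2{\log N}\int_{\{1/w>\sqrt N\}}\frac1w\log\frac1w .$$
Case (ii) can occur with $1/w\in L^1$. Take $w=k^2/N_k$ on $[1/N_k,2/N_k)$, where $N_k=2^{k^3}$ and $k\ge2$, and take $w=1$ elsewhere. Length bias lies between the two cases, since there $\eta_N\log N\to2$.

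Let $|\partial|^m$ be the Fourier multiplier with symbol $|\omega|^m$ on $\mathbb R$, and set
$$\lambda=\lambda_{m,\alpha}=\inf\Big\{\int_{\mathbb R}\big(|\partial|^m\theta\big)^2+\int_{\mathbb R}|x|^\alpha\theta^2:\ \theta\text{ even},\ \int_{\mathbb R}\theta^2=1\Big\}>0 .$$
For $\gamma>r$ define
$$\Phi_n(f)=\frac{c_r}{\lambda}\,Q^{1-r}\Big(2(\gamma-r)\,\mu(f)f(0)\,\frac{\log n}n\Big)^r .$$
When $\alpha>1$, set $\Psi_n=0$.

**Theorem 4.** *Let $w$ be a power weight of order $\alpha\ge1$, and let $0<\gamma\le1$.*

*(i) One estimator, depending only on $w$ and $\gamma$, satisfies*
$$R_n(\hat f,f)\le\max\{\Psi_n(f),\Phi_n(f)\}+o\big((\log n/n)^r\big)$$
*uniformly on $\mathcal F(m,Q,B)$, for all $Q,B$ and all $m>1/2$ with $r<\gamma$.*

*(ii) Let $r<\gamma$, and let $f_0$ be an anchor with $|f_0|_m<\infty$. Every estimator with $R_n(\hat f,f_0)\le n^{-\gamma+o(1)}$ satisfies*
$$\sup_{\mathcal D(f_0)}R_n(\hat f,f)\ge(1-o(1))\max\{\Psi_n(f_0),\Phi_n(f_0)\}.$$

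To interpret this, fix $\bar m\le\infty$ and take $\gamma=2\bar m/(2\bar m+\alpha)$, with $\gamma=1$ if $\bar m=\infty$. Any estimator with maximal risk $n^{-r+o(1)}$ on every class with $m<\bar m$ satisfies the hypothesis of (ii) at every sufficiently smooth anchor. The estimator in (i) is thus optimal among these estimators, for all $m<\bar m$ and all $Q$ at once.

For $\alpha>1$ the minimax rate is $n^{-r}$, so adaptation costs exactly the order $(\log n)^r$. For length bias it multiplies the sharp risk by exactly
$$\max\Big\{1,\ \frac1{\lambda_{m,1}}\Big[\frac{2\pi}\kappa\Big(1-\frac{2m+1}{2\bar m+1}\Big)\Big]^{2m/(2m+1)}\Big\}.$$
At $m=1$, the number $-\lambda_{1,1}=-1.01879\ldots$ is the first zero of the derivative of the Airy function. Adaptation is then free if and only if $\bar m\le1.086\ldots$. The factor is $3.77\ldots$ for $\bar m=2$ and $6.95\ldots$ for $\bar m=\infty$.

Our estimators are asymptotic constructions and are not tuned for small samples. For $\alpha>1$ we do not determine the nonadaptive constant.

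## 3. Tools

Constants $C,c$ may depend on $w,m,Q,B,\gamma$, the anchor, and auxiliary parameters held fixed as $n\to\infty$. Upper bounds are uniform on $\mathcal F$. Write
$$\mu=\mu(f),\qquad u=f/\mu,\qquad q=Q/\mu^2 .$$
The observations have density $wu$, and $|u|_m^2\le q$. Since $m>1/2$, these functions $u$ are uniformly bounded and uniformly Hölder continuous on $[0,1]$.

**Lemma 1.** *(a) If $w$ is slow, then $\|1/w_{2N}-1/w_N\|_1=o(D_N)$ and $\eta_N\to0$.*

*(b) For a power weight, $v_N\asymp N^\alpha$. If $\alpha>1$, then $D_N\asymp N^{\alpha-1}$. If $\alpha=1$, then $D_N\sim\log N$ and $d_N(f)=(\mu f(0)+o(1))\log N$.*

*Proof.* (a) Suppose the halves of a cell have averages $a(1\pm s)$. Over this cell, $1/w_{2N}$ has mean $z=1/(a(1-s^2))$. The difference $1/w_{2N}-1/w_N$ has mean $s^2z$, and its absolute value has mean $|s|z$. By Cauchy–Schwarz,
$$\|1/w_{2N}-1/w_N\|_1^2\le D_{2N}(D_{2N}-D_N)=o(D_N^2).$$
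For fixed $M$ and any cell $I$ of length $1/(MN)$, it follows that
$$\int_I1/w_{MN}\le\int_I1/w_N+o(D_N)\le(1/M+o(1))D_N .$$
Hence $\limsup\eta_N\le1/M$ for every $M$.

(b) On the $k$th cell, $w_N\asymp(k/N)^\alpha$, which gives the orders. Let $\alpha=1$. A fixed interval $[\delta,1]$ contributes $O(1)$ to $\int f/w_N$. On $[0,\delta]$, the ratio of $w_N$ to $(k-\frac12)/N$ is uniformly close to $1$, and $f$ is close to $f(0)$, when $\delta$ is small. Summing the harmonic series finishes the proof. ∎

### Binned counts

For a sample of size $n'$, let $\hat a_N$ be the step function equal to $\#\{Y_i\in I\}/(n'\int_Iw)$ on each cell $I$. Its mean is $A_Nu$, where $A_Ne$ equals $\int_Iwe/\int_Iw$ on $I$. Put $\xi_N=\hat a_N-A_Nu$.

Let $\bar g$ denote the ordinary cell averages of $g\in L^2$. Then $\langle\hat a_N,g\rangle$ is the sample mean of $(\bar g/w_N)\mathbf 1_{[0,1]}$. Bounding variances by second moments and using Jensen's inequality gives
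$$\mathbb E\langle\xi_N,g\rangle^2\le\frac1{n'}\int_0^1g^2\frac{A_Nu}{w_N}\le\frac{Cv_N\|g\|^2}{n'},\qquad \mathbb E\|\xi_N\|^2\le\frac{CND_N}{n'}.\tag{3}$$

**Lemma 2.** *Suppose $n'\int_Iw\ge(\log n)^5$ for every cell. Let $S$ be a union of cells on which $u\le s$, where $s\ge1/\log n$. Let $T$ be a linear map from step functions to a Hilbert space with $\|Ta\|^2\le v\int_Swa^2$. For $0<t\le3\log n$, with probability at least $1-e^{-t}$,*
$$\|T\xi_N\|\le2\big(\mathbb E\|T\xi_N\|^2\big)^{1/2}+(1+o(1))\sqrt{2svt/n'} ,$$
*where the $o(1)$ depends only on $n$.*

*Proof.* Let $Z$ be the norm of the mean of $n'$ i.i.d. centered vectors with norms at most $\beta$ and covariance operator of norm at most $\sigma^2$. Bousquet's inequality [2] states that, with probability at least $1-e^{-t}$,
$$Z\le\mathbb EZ+\sqrt{2t(\sigma^2+2\beta\,\mathbb EZ)/n'}+\beta t/(3n').$$
The right side is at most $2\mathbb EZ+\sqrt{2\sigma^2t/n'}+2\beta t/n'$.

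A linear functional of norm one, applied to $Ta$, has the form $\int_Swag$ for a step function $g$ with $\int_Swg^2\le v$. One observation contributes $g(Y)\mathbf 1_S(Y)$, so we may take $\sigma^2=sv$. We may also take $\beta^2=4v/\min_I\int_Iw$. Then $\beta t/n'\le C(\log n)^{-2}\sqrt{vt/n'}$. ∎

### An almost unbiased series estimator

Let $P_J$ be the orthogonal projection onto $\mathcal T_J=\operatorname{span}(\varphi_0,\dots,\varphi_J)$. Let $p\in\mathcal T_M$. On each cell $I$ we have $|p-A_Np|\le\int_I|p'|$, so
$$\|p-A_Np\|\le\pi(M/N)\|p\|.\tag{4}$$
Also $|p-A_Np|^2\le4\sup_Ip^2\le4N\int_Ip^2+8\int_I|pp'|$ on $I$. Using this for $M>N$ and (4) for $M\le N$, we get $\|p-A_Np\|\le C\sqrt{M/N}\,\|p\|$ for all $M,N$.

Split a function $e$ into $P_Je$ and dyadic frequency bands above $J$. Summing the last bound, which is possible because $m>1/2$, gives
$$\|e-A_Ne\|\le C\sqrt{J/N}\,\big(\|e\|+J^{-m}|e|_m\big).\tag{5}$$

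For $L\ge8$, let $G$ be the restriction of $P_JA_{LJ}$ to $\mathcal T_J$. By (4), $\|G^{-1}\|\le2$ and $\|G^{-1}-\mathrm{Id}\|\le2\pi/L$. Define
$$\hat u_J=G^{-1}P_J\hat a_{LJ},\qquad u_J=\mathbb E\hat u_J,\qquad \zeta_J=\hat u_J-u_J=G^{-1}P_J\xi_{LJ}.$$
We have $u_J-P_Ju=G^{-1}P_J(A_{LJ}-\mathrm{Id})(u-P_Ju)$. Therefore (5) yields
$$\|u_J-P_Ju\|\le CL^{-1/2}J^{-m},\qquad\|u-u_J\|\le CJ^{-m},\qquad|u-u_J|_m^2\le q+C/L.\tag{6}$$

### Normalization

Given an estimator $\hat u$ of $u$ on $[0,1]$, estimate $U=1/\mu=\int_{\mathcal X}u$ by
$$\hat U=\int_0^1\hat u+\hat U_0,\qquad \hat U_0=\frac1n\sum_{Y_i\notin[0,1]}\frac1{w(Y_i)}.$$
The summands of $\hat U_0$ are bounded, so $\operatorname{Var}\hat U_0\le C/n$. Moreover,
$$\hat U-U=\int_0^1(\hat u-u)+\hat U_0-\mathbb E\hat U_0 .\tag{7}$$
When $B$ is known, let $1/\hat\mu$ be the point of $[1/B,B]$ nearest to $\hat U$, and put $\hat f=\hat\mu\hat u$. Then
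$$|\hat\mu-\mu|\le B^2|\hat U-U|,\qquad\|\hat f-f\|\le\hat\mu\|\hat u-u\|+C|\hat U-U|.\tag{8}$$

**Upper bound in Theorem 1.** Use the whole sample, $L=8$, $N=J_n/2$ and $\hat u=\hat u_{N/8}$. By (3) and (6)–(8), the risk is at most $C(N^{-2m}+ND_N/n)$. This is $O(J_n^{-2m})$ because $N^{2m+1}D_N<n$. ∎

## 4. Lower bounds

### 4.1 A family of priors

Fix an anchor $f_0$ and a small $\epsilon>0$. Take finitely many functions $\psi_a\in C_c^\infty(0,1)$ with integral zero, and equally many orthonormal functions $e_a$. For a cell $I$ with left endpoint $x_I$, write $g^I(x)=\sqrt N g(N(x-x_I))\mathbf 1_I(x)$. Put
$$f=f_0+t,\qquad t=\sum_{I,a}\theta_{I,a}\psi_a^I,\qquad\theta_{I,a}=\tau_{I,a}Z_{I,a}.$$
The $Z_{I,a}$ are i.i.d. with a smooth, symmetric, compactly supported density of variance one and Fisher information at most $1+\epsilon$. Such a density is obtained by multiplying a Gaussian density by the square of a wide cutoff and rescaling.

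For $g\in C_c^\infty(0,1)$ and an integer $k\ge m$, Parseval's identity and Hölder's inequality give
$$|g|_m\le\|g\|^{1-m/k}\|g^{(k)}\|^{m/k}.\tag{9}$$
Consequently,
$$\|t\|^2+N^{-1}\|t\|_\infty^2+N^{-2m}|t|_m^2\le C\sum\theta_{I,a}^2 .\tag{10}$$
In both applications below, $N\to\infty$ and $\sum\tau_{I,a}^2\le CN^{-2m}$. Hence $\|t\|_\infty\to0$ uniformly over the prior. So $f$ is a density and meets every requirement of $\mathcal D(f_0)$ except possibly $|t|_m^2\le Q$.

Set
$$\sigma_I^2=\frac{\mu(f_0)\,N\int_If_0}{nw_I},\qquad\beta_{I,a}=\frac1{w_I}\int w(\psi_a^I)^2 .$$
Then $\sum_I\sigma_I^2=Nd_N(f_0)/n$. The number $\beta_{I,a}$ is the average of $\psi_a^2$ under a probability measure that depends only on $I$.

The score of one observation for $\theta_{I,a}$ is $(\psi_a^I/f)(Y)$ minus its mean. The information in the sample is therefore at most
$$n\int \frac{w(\psi_a^I)^2}{\mu(f)f}=(1+o(1))\beta_{I,a}\sigma_I^{-2}.$$

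The van Trees inequality [9] bounds the Bayes risk for an affine function of a scalar parameter from below. The bound is the squared slope divided by the sum of the mean sample information and the prior information. Apply it to $\langle f,e_a^I\rangle$ as a function of $\theta_{I,a}$, conditionally on the other coordinates. By Bessel's inequality, every estimator has Bayes risk at least
$$(1-o(1))\sum_{I,a}\frac{\langle\psi_a,e_a\rangle^2}{\beta_{I,a}\sigma_I^{-2}+(1+\epsilon)\tau_{I,a}^{-2}}.\tag{11}$$

**Lower bound in Theorem 1.** Take the uniform anchor, $N=J_n$, and a single function $\psi_1=e_1$. Let $\tau_I^2=cN^{-2m}\sigma_I^2/\sum_{I'}\sigma_{I'}^2$. For small $c$, (10) shows that the prior is supported in $\mathcal D(f_0)$. The definition of $J_n$ gives $\tau_I^2\le C\sigma_I^2$. Thus (11) is at least a constant times $\sum\tau_I^2=cJ_n^{-2m}$.

The last assertion of the theorem follows from $D_N\uparrow\int1/w$. ∎

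### 4.2 Proof of Theorem 2(ii)

We pair sines with cosines, so that no regularity of $w$ inside a cell is needed. Fix $\chi\in C_c^\infty(0,1)$ with $0\le\chi\le1$ and $\int\chi>1-\epsilon$. Define real functions by
$$e_{j,1}+ie_{j,2}=\sqrt2e^{2\pi ijx},\qquad\psi_{j,1}+i\psi_{j,2}=\frac{\sqrt2\,(\chi e^{2\pi ijx})'}{2\pi ij}.$$
By the product rule, the Riemann–Lebesgue lemma and (9), there is $j_0$ such that for $j\ge j_0$ and $l=1,2$,
$$\langle\psi_{j,l},e_{j,l}\rangle\ge1-\epsilon,\qquad\psi_{j,1}^2+\psi_{j,2}^2\le2(1+\epsilon),\qquad|\psi_{j,l}^I|_m^2\le(1+\epsilon)(2\pi jN)^{2m}.$$

Put $d=d_{J_n}(f_0)$, and let $y\asymp J_n$ be the minimizer in (2). Then
$$Q=\frac{dy}n(\pi y)^{2m}\int_0^1(x^m-x^{2m})\,dx,\qquad\Psi_n(f_0)=\frac{dy}n\int_0^1(1-x^m)\,dx.\tag{12}$$
Take $N=J_n/M$ with $M$ large and fixed. Use the finitely many $j\ge j_0$ for which $x_j=2jN/y<1$, and set
$$\tau_{I,j,l}^2=(1-3\epsilon)\,\sigma_I^2\,(x_j^{-m}-1).$$
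By Lemma 1, $\sum_I\sigma_I^2\sim Nd/n$. In particular $\sum\tau_{I,j,l}^2\le CN^{-2m}$. Furthermore,
$$\mathbb E|t|_m^2\le(1+\epsilon)(1-3\epsilon)(\pi y)^{2m}\Big(\sum_I\sigma_I^2\Big)\,2\sum_j(x_j^m-x_j^{2m}).$$
The points $x_j$ have spacing $2N/y\asymp1/M$. Comparing this Riemann sum with (12), we get $\mathbb E|t|_m^2\le(1-\epsilon)Q$ for large $M$ and $n$.

Write $|t|_m^2=Z^{\mathsf T}\Gamma Z$ with $\Gamma$ positive semidefinite. By (10), $\|\Gamma\|\le CN^{2m}v_N/n\le C\eta_N$. Hence
$$\operatorname{Var}|t|_m^2\le C\operatorname{tr}\Gamma^2\le C\|\Gamma\|\operatorname{tr}\Gamma\to0 .$$
The prior probability of $\mathcal D(f_0)$ therefore tends to one.

All densities in the prior lie in an $L^2$ ball of radius $CJ_n^{-m}$ about $f_0$. Projecting an estimator onto this ball does not increase its loss at these densities. The minimax risk over $\mathcal D(f_0)$ is thus at least (11) minus $o(J_n^{-2m})$.

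Finally, $\beta_{I,j,1}+\beta_{I,j,2}\le2(1+\epsilon)$. By convexity, the two terms of (11) indexed by $(I,j)$ add up to at least
$$\frac{2(1-\epsilon)^2(1-3\epsilon)}{1+\epsilon}\,\sigma_I^2(1-x_j^m).$$
Sum over $I$ and $j$ and use (12). Then let $n\to\infty$, $M\to\infty$ and $\epsilon\to0$, in that order. ∎

### 4.3 Lower bounds for adaptation

**Lemma 3.** *Let $f_0$ be an anchor and let $\gamma>r$. Let $t=t_n$ be supported in $[0,1]$, with $\|t\|_\infty\to0$, $\|t\|^2=n^{-r+o(1)}$ and $\int t=o(\|t\|)$. Suppose that*
$$\limsup\frac n{2\mu(f_0)\log n}\int\frac{wt^2}{f_0}<\gamma-r .$$
*Put $f_1=(f_0+t)/(1+\int t)$. If $R_n(\hat f,f_0)\le n^{-\gamma+o(1)}$, then $R_n(\hat f,f_1)\ge(1-o(1))\|t\|^2$. The same holds along a subsequence.*

*Proof.* Let $g=t/f_0$. The likelihood ratio of one observation is $1+k$, where $k=(g-\mathbb E_0g)/(1+\mathbb E_0g)$. Here $\mathbb E_0k=0$, $\sup|k|\to0$, and
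$$\mathbb E_0k^2\le(1+o(1))\,\mu(f_0)^{-1}\int wt^2/f_0 .$$
Under $f_1$, the log-likelihood ratio of the sample has mean $(\frac12+o(1))n\mathbb E_0k^2$ and variance $O(\log n)$. So for some $c<\gamma-r$, every event $A$ satisfies $\mathbb P_1(A)\le n^c\,\mathbb P_0(A)+o(1)$.

Take $A=\{\|\hat f-f_0\|>\epsilon\|t\|\}$. Markov's inequality gives $\mathbb P_0(A)\le n^{r-\gamma+o(1)}$, so $\mathbb P_1(A)\to0$ for every $\epsilon>0$. Since $\|f_1-f_0\|\sim\|t\|$, the claim follows. ∎

**Proof of Theorem 3(ii).** Suppose $\hat f$ attains the minimax rate for some $m'>m$. Since $D_N=N^{o(1)}$, its risk at the uniform density is at most $n^{-\gamma+o(1)}$, where $\gamma=2m'/(2m'+1)>r$.

Let $N\to\infty$ along a sequence with $\eta_N\log N\to\infty$. Fix $M$ and put $n=\lfloor(MN)^{2m+1}D_{MN}\rfloor$, so that $J_n=MN$. Choose a cell $I$ of length $1/N$ with $1/w_I=v_N$. Take $t=cN^{-m}\psi_1^I$, with $\psi_1$ as in the proof of Theorem 1 and $c$ so small that $|t|_m^2\le Q$. Then
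$$n\int wt^2\le CnN^{-2m}/v_N\le C_M/\eta_N=o(\log n).$$
By Lemma 3, the risk at $f_0+t$ is at least $(c^2-o(1))M^{2m}J_n^{-2m}$. Since $M$ is arbitrary, $\hat f$ does not attain the minimax rate for $m$. ∎

**Proof of Theorem 4(ii).** The bound by $\Psi_n$ is Theorem 2(ii). For the bound by $\Phi_n$, truncation and mollification give an even $\theta\in C_c^\infty(\mathbb R)$ with $\int_0^\infty\theta^2=1$ and $a+a'\le\lambda+\epsilon$, where
$$a=\int_0^\infty(|\partial|^m\theta)^2,\qquad a'=\int_0^\infty x^\alpha\theta^2 .$$
Put $t(x)=\sqrt{S/h}\,\theta(x/h)\mathbf 1_{[0,1]}(x)$, where $S$ and $h$ solve
$$Sh^{-2m}a=(1-\epsilon)Q,\qquad Sh^\alpha a'=2(1-\epsilon)(\gamma-r)\mu(f_0)f_0(0)\frac{\log n}n .$$
Then $h\to0$, $\|t\|^2=S$, $\|t\|_\infty^2=O(h^{2m-1})$ and $|\int t|\le C\sqrt{hS}$. Also $\int wt^2/f_0\sim Sh^\alpha a'/f_0(0)$.

For $j\ge1$ we have $\langle t,\varphi_j\rangle=\sqrt{Sh/2}\int_{\mathbb R}\theta(x)e^{-i\pi jhx}dx$. A Riemann sum and Plancherel's theorem give $|t|_m^2\sim Sh^{-2m}a$. Since $|f_0|_m<\infty$ and $\int t\to0$, the density $f_1$ of Lemma 3 lies in $\mathcal D(f_0)$ for large $n$.

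By that lemma, the risk at $f_1$ is at least $(1-o(1))S$. By (1), $c_ra^{1-r}(a')^r\le\lambda+\epsilon$, and hence
$$S\ge(1-\epsilon)\frac\lambda{\lambda+\epsilon}\Phi_n(f_0).$$
Let $\epsilon\to0$. ∎

## 5. Attaining the Pinsker bound

From now on, $w$ is slow or is a power weight.

### Scales and tuning

Put $V_N=ND_N/n$ for slow weights, and $V_N=N^\alpha(\log n)/n$ when $\alpha>1$. In both cases
$$2^\alpha\le V_{2N}/V_N\le C,\qquad V_N=N^\alpha n^{-1+o(1)}\quad\text{uniformly in }N\le n.\tag{13}$$
Let $J_*$ be the least $J$ with $V_J\ge J^{-2m}$, and put $\rho=J_*^{-2m}$. Then
$$V_{J_*}\asymp\rho=n^{-r+o(1)},\qquad J_*=n^{1/(2m+\alpha)+o(1)}.$$
For slow weights, $J_*=J_n$. For power weights, $\rho\asymp(\log n/n)^r\asymp J_*^\alpha(\log n)/n$.

For slow weights set
$$\epsilon_n=\sup_{N\ge\log n}\big\{\|1/w_{2N}-1/w_N\|_1/D_N+\eta_N\big\}.$$
For Theorem 3(i), replace $\eta_N$ here by $\eta_N\log N$. For $\alpha>1$, set $\epsilon_n=0$. In every case $\epsilon_n\to0$.

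Choose $L=L_n\to\infty$ so slowly that, with $K=2^L$,
$$2^{K^2}(\epsilon_n+1/\log n)\to0 .$$
This choice depends only on $w$. Call a factor *tame* if it is at most $2^{CK}$. Tame factors are at most $(\log n)^{o(1)}$. If $N/J_*$ and $J_*/N$ are tame, then
$$(\text{any tame factor})\cdot v_N/n=o(\rho).\tag{14}$$
For slow weights and such $N$, we also have
$$\|1/w_N-1/w_{J_*}\|_1=o(D_{J_*}).\tag{15}$$

We write $\mathcal E$ for any nonnegative random variable with $\sup_{\mathcal F}\mathbb E\mathcal E^2=o(\rho)$. It may change from line to line.

### Aggregation

Split the sample into parts of sizes $n_2=\lceil n/L\rceil$ and $n_1=n-n_2$. Superscripts indicate the part used.

For $J\ge\log n$, let $\mathcal S_J$ be the span of the constant $1$ and the frequency blocks
$$\big(P_{iJ'/L}-P_{(i-1)J'/L}\big)\hat u_{J'}^{(1)},\qquad1\le i\le L,\quad4^{-K}J\le J'\le J.$$
Here $J'$ runs over powers of two. The space has dimension $O(KL)$ and contains $\hat u_J^{(1)}$. Let $\Pi_J$ be the orthogonal projection onto it, and put
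$$\tilde u_J=\Pi_J\hat u_J^{(2)}.$$

**Proposition 4.** *Simultaneously for all $J$ with $LJ_*\le J\le2^KJ_*$,*
$$\|\tilde u_J-u\|\le\sqrt{\Psi_n(f)}/\mu+\mathcal E,\qquad\Big|\int_0^1(\tilde u_J-u)\Big|\le\mathcal E .$$

*Proof.* Let $X_J=\|u_J-u\|+\|\Pi_J\zeta_J^{(2)}\|$. For every $g\in\mathcal S_J$,
$$\|\tilde u_J-u\|\le\|g-u\|+X_J .$$
Since $1\in\mathcal S_J$, we also have $|\int(\tilde u_J-u)|\le X_J$.

Conditioning on the first sample and using (3) gives $\mathbb E\|\Pi_J\zeta_J^{(2)}\|^2\le CKL\,v_{LJ}/n_2$. There are at most $K$ values of $J$, so (6) and (14) give $\max_JX_J\le\mathcal E$. It remains to choose $g$.

If $\alpha>1$, take $g=\hat u_J^{(1)}$. By (3), $\sum_J\mathbb E\|\zeta_J^{(1)}\|^2$ is at most a tame multiple of $\rho/\log n$. This proves the claim in that case.

Now let $w$ be slow, and put $d=\int_0^1u/w_{J_*}=d_{J_*}(f)/\mu^2$. Fix $\epsilon>0$, and let $y$ minimize
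$$q(\pi y)^{-2m}+\kappa y(d+\epsilon D_{J_*})/n .$$
Then $y\asymp J_*$. The minimum is at most $\Psi_n(f)/\mu^2+C\epsilon^r\rho$, with $C$ independent of $\epsilon$.

Let $J'$ be the least power of two with $J'\ge y$. Put $N=LJ'$ and $\xi=\xi_N^{(1)}$. Let $\Lambda$ multiply the $j$th cosine coefficient by $\ell_j$, where $\ell_0=1$, $\ell_j=0$ for $j>J'$, and
$$\ell_j=\Big(1-\Big(\frac{(i-1)J'}{Ly}\Big)^m\Big)_+\qquad\text{for }(i-1)J'/L<j\le iJ'/L .$$
The $\ell_j$ are nonincreasing, $0\le1-\ell_j\le(j/y)^m$, and $\sum\ell_j^2=(\kappa+o(1))y$.

The function $g=\Lambda\hat u_{J'}^{(1)}$ lies in every $\mathcal S_J$ under consideration. We have
$$g-u=(\Lambda u-u)+\Lambda\xi+\Lambda(u_{J'}-P_{J'}u)+\Lambda(G^{-1}-\mathrm{Id})P_{J'}\xi .$$
By (3), (6) and (15), the last two terms have mean square norm $O(\rho/L)$. The first has squared norm at most $q(\pi y)^{-2m}$.

For the second term, write
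$$\sum_j\ell_j^2\varphi_j^2(x)=\sum_j\ell_j^2+\sum_{j\ge1}\ell_j^2\cos2\pi jx .$$
By Abel summation, the last sum is bounded in absolute value by $\min(J',1/\sin\pi x)$. It is therefore at most $J'/L$ outside the $2L^2$ cells within distance $L/J'$ of the endpoints. Those cells contribute at most $2L^2\eta_ND_N=o(D_N)$ to $\int1/w_N$. Using (3), (15) and $\|A_Nu-u\|_\infty\to0$, we obtain
$$\mathbb E\|\Lambda\xi\|^2\le\kappa yd/n+o(\rho).$$

The loss also concentrates. The vector $\Lambda\xi$ is a mean of $n_1$ i.i.d. centered vectors. Their squared norms are at most $4Nv_N^2$, and their covariance operator has norm at most $Cv_N$. Separating the diagonal and off-diagonal terms of $\|\Lambda\xi\|^2$ gives
$$\operatorname{Var}\|\Lambda\xi\|^2\le C\Big(\frac{v_N}n+\frac{Nv_N^2}{n^2}\Big)\mathbb E\|\Lambda\xi\|^2=o(\rho^2),$$
by (14) and $N\rho\to0$. By (3) and (14), also $\mathbb E|\langle\Lambda u-u,\Lambda\xi\rangle|=o(\rho)$.

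Since $(x-a)_+^2\le(x^2-a^2)_+$ for $x,a\ge0$, it follows that
$$\mathbb E\big(\|g-u\|-\sqrt{\Psi_n(f)}/\mu\big)_+^2\le C\epsilon^r\rho+o(\rho).$$
The estimators $\tilde u_J$ do not depend on $\epsilon$, so we may let $\epsilon\to0$. ∎

**Proof of Theorem 2(i).** Take $\hat u=\tilde u_{LJ_*}$. Proposition 4, (7) and (8) give $\|\hat f-f\|\le\sqrt{\Psi_n(f)}+\mathcal E$. Square and take expectations. ∎

## 6. Adaptive upper bounds

### 6.1 A ground-state inequality

**Lemma 5.** *For every $\epsilon>0$ there are $H,h_0>0$ such that, whenever $h\le h_0$ and $|e|_m<\infty$,*
$$(\lambda-\epsilon)\|e\|^2\le h^{2m}|e|_m^2+\int_0^1\min(x/h,H)^\alpha e(x)^2dx .$$

*Proof.* Otherwise there are $h_i\to0$, $H_i\to\infty$ and $e_i$ with $\|e_i\|=1$ for which the right side is at most $\lambda-\epsilon$. Extend $e_i$ to $\mathbb R$ by its cosine series, and put $F_i(x)=h_i^{1/2}e_i(h_ix)$. This function is even and has period $2/h_i$. It satisfies
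$$\int_0^{1/h_i}F_i^2=1,\qquad\int_T^{1/h_i}F_i^2\le\lambda T^{-\alpha}$$
for each fixed $T$ and large $i$. By Parseval's identity and $2m>1$,
$$\int_{-1/h_i}^{1/h_i}|F_i(x+s)-F_i(x)|^2dx\le C|s|\sum_j\pi jh_i\langle e_i,\varphi_j\rangle^2\le C|s| .$$
By the Kolmogorov–Riesz theorem, a subsequence converges in $L^2_{\rm loc}$ to an even function $F$. The tail bound gives $\int_0^\infty F^2=1$. Fatou's lemma gives
$$\int_0^\infty x^\alpha F^2\le\liminf\int_0^1\min(x/h_i,H_i)^\alpha e_i^2 .$$

Let $g$ be a Schwartz function whose Fourier transform vanishes near zero. The function $|\partial|^mF_i$ has $L^2$ norm $\sqrt2h_i^m|e_i|_m$ on each period. Applying Cauchy–Schwarz period by period,
$$\Big|\int_{\mathbb R}F\,|\partial|^mg\Big|=\lim\Big|\int_{\mathbb R}g\,|\partial|^mF_i\Big|\le\sqrt2\,\|g\|_{L^2(\mathbb R)}\liminf h_i^m|e_i|_m .$$
By duality, $\int_0^\infty(|\partial|^mF)^2\le\liminf h_i^{2m}|e_i|_m^2$. Thus $F/\sqrt2$ gives a value at most $\lambda-\epsilon$ in the definition of $\lambda$, a contradiction. ∎

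### 6.2 The estimator

We prove Theorem 3(i), called case A, together with Theorem 4(i), called case B. In case A set $\Phi_n=0$.

Let
$$\mathcal G=\{N\ge\log n:\ NV_N\le(\log n)^{-6}\}.$$
This is a set of $O(\log n)$ consecutive powers of two. Since $m>1/2$, for large $n$ it contains every power of two within a tame factor of $J_*$.

Put $\delta_N=0$ in case A and $\delta_N=L^6/N$ in case B. At resolution $N$, write
$$\|a\|_{\rm in}^2=\int_0^{\delta_N}wa^2,\qquad\langle a,a'\rangle_{\rm out}=\int_{\delta_N}^1aa',$$
and let $\|\cdot\|_{\rm out}$ be the seminorm of the second form. In case B also put
$$s=u(0)+L^{-1/2},\qquad\hat s=\hat a^{(1)}_{\min\mathcal G}(0)+L^{-1/2},\qquad t_N=\big(\alpha\log N-(1-\gamma)\log n\big)_+ .$$

A *pair* is $(J,N)\in\mathcal G^2$ with $N\ge L^8J$. Its residuals are $W^{(i)}=\hat a_N^{(i)}-A_N\hat u_J^{(1)}$, $i=1,2$. The pair is *accepted* if
$$\langle W^{(1)},W^{(2)}\rangle_{\rm out}\le L^{-2\alpha}V_N\tag{O}$$
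and, in case B, also
$$\|W^{(1)}\|_{\rm in}^2\le2\hat s\,t_N/n .\tag{I}$$

Let $\hat J$ be the least element of $\mathcal G$ such that all pairs with $J\ge\hat J$ are accepted. It exists because the condition is vacuous at $\max\mathcal G$. Define
$$\hat u=\frac1K\sum_{k=1}^K\tilde u_{2^k\hat J}.$$
Set $\hat f=\hat u/\hat U$ if $\hat U>0$ and $\|\hat u\|\le\hat U\log n$, and set $\hat f=0$ otherwise. Nothing here depends on $m$, $Q$ or $B$.

We will show that terms of the average well above $J_*$ have squared error at most $\Psi_n/\mu^2$, and terms well below $J_*$ have squared error at most $\Phi_n/\mu^2$, up to negligible remainders. Averaging makes the few remaining terms harmless.

### 6.3 A good event

For $N\le L2^K\max\mathcal G$ and every cell $I$,
$$\Big(n_i\int_Iw\Big)^{-1}\le CLNV_N\le(\log n)^{-6+o(1)} .$$
So Lemma 2 applies at every resolution we use.

Let $N_0$ be the least power of two with $N_0\ge\sqrt{J_*}$. At these resolutions, for $N\ge N_0$,
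$$\frac{ND_N+v_N\log n}n\le CV_N,\qquad\frac{\log n}{n_i}\max_{x>\delta_N}\frac1{w_N(x)}\le CL^{-5\alpha}V_N .\tag{16}$$
In case A this follows from $\eta_N\log n\le C\epsilon_n$. In case B it follows from Lemma 1(b) and the bound $1/w_N\le C\delta_N^{-\alpha}$ on $(\delta_N,1]$.

For a pair, put $z=A_N(u-u_J)$ and $p=A_N\zeta_J^{(1)}$, so that $W^{(i)}=z-p+\xi_N^{(i)}$. There is an event $\Omega$ with $\mathbb P(\Omega^c)\le n^{-2}$ on which the following statements hold.

(a) At every resolution used, $\|\xi_N^{(i)}\|^2\le C(n/n_i)V_{N\vee N_0}$.

(b) For every pair with $N\ge J_*$,
$$|\langle\xi_N^{(i)},z\rangle_{\rm out}|\le CL^{-5\alpha/2}V_N^{1/2}\|z\|_{\rm out},\qquad|\langle\xi_N^{(1)},\xi_N^{(2)}\rangle_{\rm out}|\le CL^{-5\alpha/2}V_N^{1/2}\|\xi_N^{(1)}\| .$$

(c) $|\hat U_0-\mathbb E\hat U_0|\le n^{-1/4}$. In case B, also $|\hat s-s|\le(\log n)^{-c}$, and hence $\hat s=(1+o(1))s$.

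Statements (a) and (b) follow from Lemma 2 with $t=3\log n$, together with (3), (16) and a union bound. For $N<N_0$ in (a), use the monotonicity of $ND_N$ and $v_N$. For the last inequality in (b), condition on the first sample. Statement (c) follows from Hoeffding's inequality and the Hölder continuity of $u$, since $\min\mathcal G\asymp\log n$.

We record two consequences, both valid on $\Omega$. First, since $\hat u_J^{(1)}\in\mathcal S_J$,
$$\|\tilde u_J-u_J\|^2\le\big(\|\zeta_J^{(1)}\|+\|\zeta_J^{(2)}\|\big)^2\le CL\,V_{(LJ)\vee N_0}.\tag{17}$$

Second, consider a pair with $N\ge J_*$. By (4), (a) and (13),
$$\|p\|^2\le CV_{N/L^7}\le CL^{-7\alpha}V_N .\tag{18}$$
Hence $\|p\|\,\|\xi_N^{(i)}\|\le CL^{-3\alpha}V_N$. Expanding the product of the residuals and using (a) and (b) gives
$$\big|\langle W^{(1)},W^{(2)}\rangle_{\rm out}-\|z\|_{\rm out}^2\big|\le\tfrac12\|z\|_{\rm out}^2+CL^{-5\alpha/2}V_N .\tag{19}$$

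### 6.4 The event $\hat J>J_*$ is negligible

Consider a pair with $J\ge J_*$. By (5), (6) and (13),
$$\|z\|^2\le CJ^{-2m}\le CV_J\le CL^{-8\alpha}V_N .$$
By (19), condition (O) holds on $\Omega$ for large $n$. In case A this proves $\hat J\le J_*$ on $\Omega$.

In case B we have $(\gamma-r-o(1))\log n\le t_N\le\log n$. On $\Omega$, by (18),
$$\|z-p\|_{\rm in}^2\le C\delta_N^\alpha L^{-7\alpha}V_N\le CL^{-\alpha}\frac{\log n}n=o(st_N/n).$$
Failure of (I) on $\Omega$ therefore implies $\|\xi_N^{(1)}\|_{\rm in}\ge(1-o(1))\sqrt{2st_N/n}$.

The interval $[0,\delta_N]$ consists of $L^6$ cells, and $u\le s$ on it for large $n$. Thus
$$\mathbb E\|\xi_N^{(1)}\|_{\rm in}^2\le sL^6/n_1=o(st_N/n).\tag{20}$$
Lemma 2 with $v=1$ now gives, uniformly over these pairs,
$$\mathbb P\big(\Omega\cap\{\text{(I) fails}\}\big)\le e^{-(1-o(1))t_N}\le n^{1-\gamma+o(1)}N^{-\alpha}.$$

If $\hat J=2J$ with $J\ge J_*$, then some pair $(J,N)$ is rejected. Hence
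$$\mathbb P(\Omega\cap\{\hat J=2J\})\le n^{1-\gamma+o(1)}J^{-\alpha}.$$
On this event, (6), (13) and (17) give $\|\hat u-u\|^2\le n^{-1+o(1)}J^\alpha$. Summing over $J$,
$$\mathbb E\big[\|\hat u-u\|^2;\ \Omega\cap\{\hat J>J_*\}\big]\le n^{-\gamma+o(1)}=o(\rho).\tag{21}$$

### 6.5 The event $\Omega\cap\{\hat J\le J_*\}$

On this event, divide the indices $J=2^k\hat J$ into three groups.

**High indices: $J\ge LJ_*$.** Proposition 4 applies.

**Middle indices: $L^{-7}J_*<J<LJ_*$.** There are $O(\log L)$ of these. By (6) and (17), each has $\|\tilde u_J-u\|\le L^C\sqrt\rho$. Since $K=2^L$, together they contribute $o(\sqrt\rho)$ to the average.

**Low indices: $J\le L^{-7}J_*$.** We show that, simultaneously for all of them,
$$\|\tilde u_J-u\|\le\sqrt{\Phi_n(f)}/\mu+\mathcal E,\qquad\Big|\int_0^1(\tilde u_J-u)\Big|\le\mathcal E .\tag{22}$$

By (17), $\|\tilde u_J-u_J\|^2\le CL^{-5}\rho$. So it suffices to bound $e=u-u_J$.

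Put $N=LJ_*$. The pair $(J,N)$ is accepted, $z=A_Ne$, and $V_N\le CL^\alpha\rho$. Condition (O) with (19), and inequality (5) at scale $J_*$, give
$$\|z\|_{\rm out}=o(\sqrt\rho),\qquad\|e-z\|\le CL^{-1/2}\big(\|e\|+\sqrt\rho\big).\tag{23}$$
In case A, $\|z\|_{\rm out}=\|z\|$. Hence $\|e\|=o(\sqrt\rho)$, which proves (22).

In case B, put $\Delta=2(\gamma-r)u(0)(\log n)/n$. Since $t_N=(\gamma-r+o(1))\log n$, condition (I) and (18) give
$$\|z\|_{\rm in}\le\sqrt\Delta+o\Big(\sqrt{(\log n)/n}\Big)+\|\xi_N^{(1)}\|_{\rm in}.\tag{24}$$

Fix a small $\epsilon>0$, and take $H$ from Lemma 5. Let $h$ minimize $h^{2m}q+h^{-\alpha}(\Delta+\epsilon(\log n)/n)$. Then $h\asymp1/J_*$. By (1),
$$h^{2m}q+h^{-\alpha}\Delta\le\lambda\,\Phi_n(f)/\mu^2+C\epsilon^r\rho,$$
with $C$ independent of $\epsilon$.

Write $\|g\|_*^2=\int_0^1\min(x/h,H)^\alpha g^2$. Since $w(x)=(1+o(1))x^\alpha$ uniformly on $(0,\delta_N]$,
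$$\begin{aligned}\|e\|_*&\le(1+o(1))h^{-\alpha/2}\|z\|_{\rm in}+H^{\alpha/2}\big(\|z\|_{\rm out}+\|e-z\|\big)\\&\le\sqrt{h^{-\alpha}\Delta}+\mathcal E+o(1)\|e\| .\end{aligned}$$
The second line uses (23), (24), the moment bound in (20), and $h^{-\alpha}(\log n)/n\asymp\rho$. The remainders do not depend on $J$.

By (6), $|e|_m^2\le q+o(1)$. Lemma 5 therefore yields
$$\big(\sqrt{\lambda-\epsilon}-o(1)\big)\|e\|\le\big(\lambda\,\Phi_n(f)/\mu^2+C\epsilon^r\rho\big)^{1/2}+\mathcal E .$$
As $\epsilon$ is arbitrary, this proves the first part of (22). The second part follows from the first, from (23), and from
$$\Big|\int_0^1e\Big|\le\sqrt{\delta_N}\,\|e\|+\|z\|_{\rm out}+\|e-z\| .$$

### 6.6 Conclusion

Average over the three groups and include (21). On $\Omega$ we obtain
$$\|\hat u-u\|\le\mu^{-1}\max\{\Psi_n(f),\Phi_n(f)\}^{1/2}+\mathcal E,\qquad\Big|\int_0^1(\hat u-u)\Big|\le\mathcal E .$$
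By (7), also $|\hat U-U|\le\mathcal E$ on $\Omega$.

By (6), (17) and the definition of $\mathcal G$, the error $\|\hat u-u\|$ tends to zero uniformly on $\Omega$. By (c), so does $\hat U-U$. Hence, for large $n$, we have $\hat f=\hat u/\hat U$ on $\Omega$, and there
$$\|\hat f-f\|\le(1+o(1))\,\mu\|\hat u-u\|+C|\hat U-U|\le\max\{\Psi_n(f),\Phi_n(f)\}^{1/2}+\mathcal E .$$
The event $\Omega^c$ contributes at most $C(\log n)^2n^{-2}=o(\rho)$ to the risk. Squaring and taking expectations proves Theorems 3(i) and 4(i). ∎

## References

1. A. Antoniadis, M. Pensky and T. Sapatinas. Nonparametric regression estimation based on spatially inhomogeneous data: minimax global convergence rates and adaptivity. arXiv:1106.4461.
2. O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334 (2002).
3. L. D. Brown and M. G. Low. A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* 24 (1996).
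4. E. Brunel, F. Comte and A. Guilloux. Nonparametric density estimation in presence of bias and censoring. *Test* 18 (2009).
5. C. Chesneau. Wavelet block thresholding for density estimation in the presence of bias. *J. Korean Statist. Soc.* 39 (2010).
6. D. L. Donoho. Statistical estimation and optimal recovery. *Ann. Statist.* 22 (1994).
7. S. Efromovich. Density estimation for biased data. *Ann. Statist.* 32 (2004), 1137–1161.
8. S. Gaïffas. Convergence rates for pointwise curve estimation with a degenerate design. arXiv:math/0410354.
9. R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).
10. G. K. Golubev and M. Nussbaum. A risk bound in Sobolev class regression. *Ann. Statist.* 18 (1990).
11. K. Gröchenig. Reconstruction algorithms in irregular sampling. *Math. Comp.* 59 (1992).
12. O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35, 454–466.
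13. O. V. Lepski and V. G. Spokoiny. Optimal pointwise adaptive methods in nonparametric estimation. *Ann. Statist.* 25 (1997).
14. A. Nemirovski. Topics in non-parametric statistics. *Lecture Notes in Math.* 1738, Springer (2000).
15. R. Pathak, C. Ma and M. J. Wainwright. A new similarity measure for covariate shift with applications to nonparametric regression. arXiv:2202.02837.
16. M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. *Problems Inform. Transmission* 16 (1980).
17. P. Rigollet and A. B. Tsybakov. Linear and convex aggregation of density estimators. *Math. Methods Statist.* 16 (2007).
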